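\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\smallskip\noindent{\bf Proof: }}
\numberwithin{equation}{section}

\begin{document}

\title[Real conics on a quintic threefold]
{All 609,250 conics on a quintic threefold can be real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general quintic threefold contains 609,250 conics.
We show that all of them can be real.
The quintic is obtained from a union of five hyperplanes by an explicit
chain of deformations, along which we follow every conic.
The proof uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

A general quintic hypersurface in $\PP^4$ contains 2875 lines and, by a
theorem of Katz~\cite{Katz86}, exactly 609,250 conics.
Fulton~\cite[p.~55]{Fulton} asked how many solutions of an enumerative
problem can be real, and Sottile~\cite[\S3.1]{SoSurvey} raised this
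question for the lines, conics and other rational curves on a quintic.
We answer it for conics.

\subsection{Theorem}\label{thm:main}
{\em There is a non-empty open set of real quintic threefolds on which all
$609{,}250$ conics are defined over ${\bf R}$ and have real points.}
\smallskip

The question for lines was settled only recently.
Finashin and Kharlamov~\cite{FK} and Okonek and Teleman~\cite{OT} proved
that at least 15 lines are real. Brazelton~\cite{Brazelton} showed, using
a numerical search with certified output, that every odd number from 15 to
2875 occurs.
For conics, it is known that all solutions can be real in the problem of
five plane conics~\cite{RTV} and in every problem of conics meeting linear
subspaces~\cite{BP}.
There the conditions can be moved independently of one another. The eleven
equations for a conic on a quintic all come from a single form.

Our quintic has the equation $x_1x_2x_3x_4x_5=\eps_0F$.
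As $\eps_0\to0$, a conic either falls into a coordinate hyperplane, or
breaks into lines in two hyperplanes, or breaks into lines in two
coordinate planes with one common point.
The three cases give
\begin{equation}\label{eq:total}
609{,}250\ =\ 5\cdot 67{,}200\ +\ 10\cdot 24{,}625\ +\ 27{,}000 .
\end{equation}
The limits depend only on the ten plane quintics which $F$ cuts on the
coordinate planes. Adjacent plane quintics have five common points.
We keep these points fixed and degenerate the curves one at a time, first
to the coordinate triangle together with two lines, and then to the
triangle with two sides doubled.
At each step a limit curve either deforms uniquely, or deforms in two ways
given by a square root. One choice of signs in $F$ makes all of these
square roots real.
We only construct conics and never need to classify their limits: our lists
are complete because they add up to Katz's number.

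Degenerations of quintics to reducible hypersurfaces are due to Katz, for
lines~\cite{Katz83} and for conics~\cite{Katz88}. The union of five
hyperplanes is used for lines in~\cite{Nishinou} and~\cite{Brazelton}.
Specializing incidence conditions into a hyperplane, so that curves fall
into it or break, is the method of Vakil~\cite{Vakil}.
Real solutions are carried back along a chain of deformations as
in~\cite{SoLines} and~\cite[Lemma~B.1]{SoPieri}.

In \S\ref{sec:family} we define $F$ and reduce Theorem~\ref{thm:main} to
two problems, one on pairs of lines and one on conics in $\PP^3$.
The first is solved in \S\ref{sec:lines}. The second is solved in
\S\ref{sec:facet}, using results on pencils of plane conics from
\S\ref{sec:face}.

\section{A family of real quintics}\label{sec:family}

\subsection{Preliminaries}
Let $H_a=\{x_a=0\}$.
The coordinate subspaces of dimensions $3,2,1,0$ are the {\em facets},
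{\em faces}, {\em edges} and {\em vertices}. The vertex at which only $x_a$
is non-zero is $e_a$. The three edges in a face are its {\em sides}.
A point of an edge is {\em negative} if the ratio of its two non-zero
coordinates is negative.

A solution of a square system of equations is {\em simple} if the Jacobian
is invertible there.
A simple real solution persists, and stays simple and real, under a small
real deformation of the system. Distinct solutions stay distinct.

\subsection{The form $F$}\label{sec:F}
Let $F_0$ be a quintic form with positive coefficients which has five
distinct negative zeros on each edge. We call these 50 points the
{\em roots}, and identify a root with its coordinate $x_a/x_b$.
The coefficients of the $x_a^5$ and four roots on each edge can be
prescribed freely.
Take their absolute values close to $t^{\omega_1},\dots,t^{\omega_{45}}$,
where the $\omega_i$ are linearly independent over ${\bf Q}$ and $t>0$ is
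small.
For the finitely many Laurent monomials that we meet, this ensures:
\begin{enumerate}
\item[(R)] A non-constant monomial in the roots is very large or very small
in absolute value, unless it involves at least three edges and, on each
edge, gives all five roots the same exponent.
\end{enumerate}

To the face with coordinates $x_a,x_b,x_c$, where $a<b<c$, attach positive
parameters $\kappa,\kappa',\delta,\delta',\eps$ and the forms
\begin{gather*}
g=x_a+\delta(x_b+\kappa x_c),\qquad g'=x_b+\delta'(x_a+\kappa'x_c),\\
G=gg',\qquad T=x_ax_bx_c\,G .
\end{gather*}
Each face has its own parameters.
The points $g\cap H_a$ and $g'\cap H_b$ depend only on $\kappa$ and
$\kappa'$. They are the {\em $\kappa$-points} of the face.
Define
$$
F\ :=\ F_0+\sum_{\rm faces}T/\eps .
$$
Each $T$ vanishes on the other nine faces. Thus $F=F_0$ on the edges, and
$F$ cuts on each face the curve
$$
\Gamma:\quad T+\eps F_0=0 .
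$$

Write $ij$ for the face $H_i\cap H_j$ of $\PP^4$, and order the faces as
$$
45,\ 15,\ 25,\ 35,\ 12,\ 13,\ 23,\ 14,\ 24,\ 34 .
$$
After choosing $F_0$, choose each $\kappa$-point close to a root.
Then go through the faces from last to first, choosing for each one
$\delta'$, then $\delta$, then $\eps$. Finally choose $\eps_0>0$.
Each of these numbers is to be sufficiently small, given those already
chosen.
Limits are therefore taken in the opposite order: first $\eps_0\to0$, then
$\eps\to0$, $\delta\to0$, $\delta'\to0$ for the first face, and so on.
We also take all the parameters, together with the coefficients of $F_0$,
to be algebraically independent over ${\bf Q}$.
Our quintic is
$$
X:\quad x_1x_2x_3x_4x_5\ =\ \eps_0F .
$$

When we work inside one facet, $H_a$ denotes its face $x_a=0$, $\Gamma_a$
is the curve in that face, and {\em edge $ab$} is $H_a\cap H_b$.
If the coordinates of any facet are renumbered $1,2,3,4$ in increasing
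order, then its faces come in the order $H_4,H_1,H_2,H_3$.

\subsection{Marked curves}\label{sec:charts}
Parametrize a line or a conic by $x_a=t_a\pi_a(z)$, where $\pi_a$ has
degree one or two. The zeros of $\pi_a$ are the {\em $a$-points} of the
curve. For a conic they form the unordered {\em pair $a$}, whose two points
may be conjugate when the conic is real.
The condition that the $a$-points lie on $\Gamma_a$ is that $\pi_a$ divide
$F(x(z))$.
The curve is {\em interior} if all $t_a\ne0$ and the $\pi_a$ are pairwise
coprime.
We add three kinds of boundary divisor to the space of interior curves.
\begin{enumerate}
\item[(i)] A {\em collision}: an $a$-point equals a $b$-point. The curve
then meets edge $ab$.
\item[(ii)] $t_a=0$. The curve lies in $H_a$, and its $a$-points are
additional marked points on it.
\item[(iii)] The conic is a pair of lines $l\cup l'$. Here we use the curve
$zw=\tau$, where $l=\{w=0\}$ and $l'=\{z=0\}$ for $\tau=0$, and the map
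\begin{equation}\label{eq:chart}
x_a\ =\ \begin{cases}
\gamma_a\,w\,\pi_a(z)&\text{if } l\subset H_a,\\
\gamma_a\,z\,\pi_a(w)&\text{if } l'\subset H_a,\\
\gamma_a(1+\alpha_az)(1+\beta_aw)&\text{otherwise,}
\end{cases}
\end{equation}
with $\pi_a$ quadratic and $\pi_a(0)=1$.
A line in $H_a$ carries both $a$-points. If neither line is in $H_a$, each
carries one.
\end{enumerate}
In (iii) we may normalize one coordinate of the third kind to be constant.
The remaining coefficients and $\tau$, modulo scalings of $x$, $z$ and $w$,
are then local coordinates.

Suppose that a marked point $p$, which is not an $a$-point, either collides
with an $a$-point or lies on a component in $H_a$ away from the other
marked points. The formulas show that {\em $x_a(p)$ is a unit times the
local equation of the corresponding divisor}.
This puts our equations in the forms of the next lemma.

From now on, to say that a problem {\em has $N$ solutions} means that it
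has at least $N$ simple real solutions which are interior, apart from any
collisions prescribed in the problem.

\subsection{Lemma}\label{lem:lift}
{\em Consider a square real system depending on a small parameter
$\eta>0$. Let $\theta,\theta_1,\dots,\theta_m$ be local equations of
boundary divisors through a real marked curve $C$, and let the letters $u$
and $v$ denote functions which are non-zero at $C$ when $\eta=0$.
\begin{enumerate}
\item[(L1)] Suppose $m$ of the equations are $\theta_iu_i+\eta v_i=0$, and
$C$ is a simple solution of the others on $\theta_1=\dots=\theta_m=\eta=0$.
Then $C$ deforms to one solution.
\item[(L2)] Suppose two of the equations are $\theta u+\eta v=0$ and
$\theta u'+\eta v'=0$, and on $\theta=\eta=0$ the curve $C$ is a simple
solution of the others together with the {\em ratio equation} $u/v=u'/v'$.
Then $C$ deforms to one solution.
\item[(L3)] Suppose one equation is $\theta^2u+\eta v=0$ with $uv<0$, and
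$C$ is a simple solution of the others on $\theta=\eta=0$.
Then $C$ deforms to two solutions.
\end{enumerate}
These solutions are simple and real, and lie off the divisors named.}

\pf Substitute $\theta=\eta\sigma$, or $\theta=\sqrt\eta\,\sigma$ in (L3),
divide by $\eta$, and apply the implicit function theorem.
If two of the equations are conjugate, the solution is still real, by
uniqueness. \qed

\subsection{Lemma}\label{lem:triangle}
{\em Fix a face with coordinates $x_a,x_b,x_c$, where $a<b<c$, and put
$m_a=m_b=2$ and $m_c=1$.
Let $Z$ be a real parametrized curve in it which depends neither on the
parameters of this face nor on the $\eps,\delta,\delta'$ of earlier faces.
\begin{enumerate}
\item[(1)] Call a real branch of $Z$ which meets a side transversally, away
from the vertices, a {\em crossing}.
A crossing of $H_s$ meets $\Gamma$ transversally in $m_s$ real points off
the sides, or in $m_s-1$ if it passes through a root.
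A crossing of $H_a$ meets $g$, and a crossing of $H_b$ meets $g'$, in one
such point.
\item[(2)] If $Z$ has $n$ crossings of each side, $k$ of them in all at
roots, then it meets $\Gamma$ in $5n-k$ such points.
\item[(3)] If $Z$ is a line which misses the vertices, or joins a vertex to
a negative point of the opposite side, or is a side, then it meets $\Gamma$
in five distinct real points. So does any real line close enough to $Z$.
\end{enumerate}}

\pf Use $x_s$ as the parameter on a crossing. By algebraic independence the
crossing is not at a $\kappa$-point of this face.
For small $\delta$ and $\delta'$, the form $T$ therefore has $m_s$ simple
real zeros on the branch, and these persist for small $\eps$.
One of them lies on the side exactly when the crossing is at a root.
This proves (1), (2) and the first case of (3).
On a line through a vertex, $T$ has three simple real zeros and a double
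zero at the vertex. If the line meets the opposite side in a negative
point, then $T/F_0\le0$ on it near the vertex, so the double zero splits
into two real zeros. A side meets $\Gamma$ in the roots. \qed

\subsection{Remark}\label{rem:general}
In the configurations listed below, marked points and nodes are distinct,
and avoid roots and $\kappa$-points, unless we say otherwise.
This is what makes the functions $u,v$ of Lemma~\ref{lem:lift} non-zero.
There are two reasons for it, which we will not repeat each time.
First, a line, plane or conic spanned by roots meets a further edge in a
negative point whose coordinate is, up to sign, a monomial in those roots.
By (R) this point is not a root.
Second, by algebraic independence, a point constructed without using a
parameter cannot satisfy an equation which depends on that parameter.
For example, a point off the sides of a face which is constructed without
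using the curve $\Gamma$ of that face does not lie on $\Gamma$.

Whenever we choose marked points among the five points of $\Gamma$ on a
line, their reality comes from Lemma~\ref{lem:triangle}(3).
\smallskip

Here are the two counts on which the proof rests.

\subsection{Theorem}\label{thm:A}
{\em In each facet, the problem of conics whose pair $a$ lies on $\Gamma_a$
for all four faces has $67{,}200$ solutions.}

\subsection{Theorem}\label{thm:B}
{\em For two facets $H_i$ and $H_j$, the problem of incident lines
$l\subset H_i$ and $l'\subset H_j$, each meeting the curves $\Gamma$ in the
three faces of its facet other than $H_i\cap H_j$, has $24{,}625$
solutions.}
\smallskip

We prove Theorem~\ref{thm:B} in \S\ref{sec:proofB} and Theorem~\ref{thm:A}
in \S\ref{sec:facet}.

\subsection{Proof of Theorem~\ref{thm:main} using Theorems~\ref{thm:A}
and~\ref{thm:B}}\label{sec:proofmain}
We construct three sets of conics on $X$.

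{\em Conics near a facet}, say $H_5$. Put $x_5=\eps_0\lambda(z)$ with
$\lambda$ quadratic. The equation of $X$ becomes
$\lambda x_1x_2x_3x_4=F(x_1,\dots,x_4,\eps_0\lambda)$.
For $\eps_0=0$ it says that $x_1x_2x_3x_4$ divides $F$ and that $\lambda$
is the quotient. So each solution in Theorem~\ref{thm:A} gives a simple
real conic on $X$.

{\em Conics near two facets.} Use (\ref{eq:chart}) with $l\subset H_i$,
$l'\subset H_j$ and $\tau=\eps_0\sigma$. If $a,b,c$ are the other indices,
the equation of $X$ becomes
$$
\sigma\gamma_i\gamma_j\,\pi_i(z)\pi_j(w)\,x_ax_bx_c\ =\ F .
$$
For every $\tau$, both sides lie in the span of
$z^5,\dots,z,1,w,\dots,w^5$.
For $\eps_0=0$ the equation says that $F$ vanishes at the six points where
$l\cup l'$ meets $H_a,H_b,H_c$. It then determines $\pi_i$, $\pi_j$ and
$\sigma\ne0$, since $F$ is non-zero at the node by
Remark~\ref{rem:general}.
So each solution in Theorem~\ref{thm:B} gives a simple real conic on $X$.

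{\em Conics near two faces.} Let $\{a,i,j,k,m\}=\{1,\dots,5\}$, and let
$l\subset H_i\cap H_j$ and $l'\subset H_k\cap H_m$ meet at $e_a$.
There are 15 such pairs of faces.
With $x_a=1$ and $\tau=\sqrt{\eps_0}\,\sigma$, the equation of $X$ becomes
$$
\sigma^2\gamma_i\gamma_j\gamma_k\gamma_m\,
\pi_i(z)\pi_j(z)\pi_k(w)\pi_m(w)\ =\ F .
$$
For $\eps_0=0$, each line must join $e_a$ to a root, which gives 25
choices. Its four other points on $\Gamma$ are real and distinct, and are
divided between its two pairs in 6 ways.
As roots are negative, $\gamma_i\gamma_j<0$ and $\gamma_k\gamma_m<0$.
As $F(e_a)>0$, there are two real values of $\sigma$.
This gives $15\cdot25\cdot36\cdot2=27{,}000$ simple real conics on $X$.

By (\ref{eq:total}) we have found 609,250 distinct smooth real conics, each
a reduced isolated point of the scheme of conics on $X$.
They persist on all nearby real quintics, and a general one of these has no
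other conics~\cite{Katz86}.
They have real points, because each is constructed by deforming a pair of
real lines or a real conic through a root. \qed

\section{Lines meeting plane quintics}\label{sec:lines}

In this section the faces of a facet are labelled $H_0,\dots,H_3$ in any
way, and $p_a$ is the $a$-point of a line.
A {\em root line} is a line joining roots on two sides of a face.

\subsection{Lemma}\label{lem:20}
{\em Let $q$ be a real point of edge $01$ which is not a vertex and depends
only on the roots. The problem of lines through $q$ meeting $\Gamma_2$ and
$\Gamma_3$ has $20-\nu$ solutions, where $\nu$ is the number of root lines
through $q$ which join a root in $H_2$ to a root in $H_3$.}

\pf We may assume that $H_2$ precedes $H_3$. Projection from $q$ maps the
sides of $H_3$ to the sides of $H_2$. The image of $\Gamma_3$ has five
crossings of each side. The five on edge $23$ are at roots, as are $\nu$
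others. Apply Lemma~\ref{lem:triangle}(2). \qed

\subsection{Lemma}\label{lem:35}
{\em Suppose $H_1$ precedes $H_2$ and $H_3$. Let $\Lambda\subset H_0$ join
roots on edges $02$ and $03$. The problem of lines meeting
$\Lambda,\Gamma_2,\Gamma_3$ and $\Gamma_1$ has $135$ solutions.
If $\Gamma_1$ is replaced by either of the lines $g,g'$ of $H_1$, it has
$35$ solutions.}

\pf As a line meeting $\Lambda,\Gamma_2,\Gamma_3$ moves, $p_1$ traces a
curve in $H_1$. By \S\ref{sec:charts}, a simple real solution of these
three conditions on a boundary divisor where $x_s(p_1)$ vanishes gives a
crossing of the side $H_s$. We find the following crossings of $H_2$.
\begin{itemize}
\item $p_1=p_2$ is a root $u$. The plane spanned by $u$ and $\Lambda$ meets
$\Gamma_3$ in a root on $\Lambda$ and in four other points, any of which
may be $p_3$. This gives $5\cdot4=20$ crossings at roots.
\item The line lies in $H_2$ and joins $\Lambda\cap H_2$ to a root on edge
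$23$. Then $p_2$ is one of its three other points on $\Gamma_2$. This gives
15 crossings.
\end{itemize}
The same holds for $H_3$. We also find the following crossings of $H_0$.
\begin{itemize}
\item $p_1=p_0=\Lambda\cap H_1$. By Lemma~\ref{lem:20} there are 19.
\item The line lies in $H_0$ and joins roots on edges $02$ and $03$ which
are not on $\Lambda$. There are 16.
\end{itemize}
Lemma~\ref{lem:triangle} applies with $n=35$ and $k=40$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
Label the common face $H_0$ in both facets.
A facet gives three kinds of parametrized curve in $H_0$. Each has $e$
crossings of every side, with $e$ as follows.
\begin{itemize}
\item A root line. Here $e=1$.
\item A {\em cone curve}: the projection of $\Gamma_c$ from a root on edge
$ab$, where $\{a,b,c\}=\{1,2,3\}$. Here $e=5$, with one crossing at each
root on edge $0c$.
\item The curve $S$ traced by $p_0$ on the lines meeting
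$\Gamma_1,\Gamma_2,\Gamma_3$. It has 20 crossings at every root, from the
collisions $p_0=p_a$ and Lemma~\ref{lem:20}. It has $25\cdot3$ more
crossings of the side $H_a$, from root lines in $H_a$ with a choice of
$p_a$. So $e=175$.
\end{itemize}
Let $\mu_u(Z)$ be the number of crossings of $Z$ at the root $u$.
We claim that distinct curves $Z,Z'$ of these kinds, one from each facet,
have
\begin{equation}\label{eq:bezout}
e(Z)e(Z')-\sum_u\mu_u(Z)\mu_u(Z')
\end{equation}
simple real intersections off the sides.
For the two curves $S$ this is $175^2-15\cdot20^2=24{,}625$, which is the
theorem.

We use induction on the number of curves $\Gamma$ involved. The claim is
clear for two root lines.
Otherwise we may assume that the earliest $\Gamma$ involved belongs to $Z$.
Put $e=e(Z')$, and let $s_a$ be the number of crossings of $Z'$ at roots on
edge $0a$.
If $Z$ is a cone curve, project $Z'$ to $H_c$. Then
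Lemma~\ref{lem:triangle}(2) gives $5e-s_c$ points, as claimed.

Now let $Z=S$, with $\Gamma_1$ earliest.
If $Z'$ is a root line through edges $02$ and $03$, use Lemma~\ref{lem:35}.
Otherwise consider the curve traced by $p_1$ on the lines meeting
$Z',\Gamma_2,\Gamma_3$. It has the following crossings of $H_2$, and
similar ones of $H_3$.
\begin{itemize}
\item $p_1=p_2$ is a root. Then $p_0$ lies on a cone curve, and induction
gives $5(5e-s_3)$ crossings, all at roots.
\item The line lies in $H_2$ and joins a crossing $p_0$ of $Z'$ to a root
on edge $23$. Then $p_2\ne p_0$ is one of its other points on $\Gamma_2$.
This gives $5(4e-s_2)$ crossings.
\end{itemize}
It has the following crossings of $H_0$.
\begin{itemize}
\item The line is one of the 25 root lines through edges $02$ and $03$, and
$p_0$ is a point where it meets $Z'$. Induction gives $25e-5s_2-5s_3$
crossings.
\item $p_1=p_0$ is a crossing of $Z'$. Here $\nu=0$ in Lemma~\ref{lem:20},
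by (R). This gives $20e$ crossings, of which $20s_1$ are at roots.
\end{itemize}
Thus $n=45e-5s_2-5s_3$ and $k=50e-5s_2-5s_3+20s_1$. Then
$5n-k=175e-20(s_1+s_2+s_3)$, which is (\ref{eq:bezout}). \qed

\section{Conics in a face}\label{sec:face}

Fix a face with coordinates $x_a,x_b,x_c$, and two roots on each of the
sides $H_a$ and $H_b$. These are the {\em base points} of a pencil of
conics.
A conic of the pencil meets the side $H_c$ in two points $p,p'$. The
product of their coordinates $x_a/x_b$ is a positive constant $M$, and the
sum $\sigma$ of these coordinates is a parameter on the pencil. The member
$\sigma=\infty$ is $H_a\cup H_b$.
Let $f=\sum f_kx_a^kx_b^{5-k}$ be the restriction of $F$ to $H_c$.

For a binary cubic $h=\sum h_kx_a^kx_b^{3-k}$, consider the equation
\begin{equation}\label{eq:cubic}
\frac{f}{x_ax_b\,h}(p)\ =\ \frac{f}{x_ax_b\,h}(p') .
\end{equation}
After clearing denominators and removing the factor $p-p'$, it is a cubic
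in $\sigma$ with leading coefficient $Mf_5h_0-f_0h_3$.

\subsection{Lemma}\label{lem:cubic}
{\em Let $\lambda$ be $x_a$, or $x_b$, or the restriction to $H_c$ of the
equation of a line joining base points on the two sides.
Let $x_a+\kappa x_b$ vanish close enough to a root.
If $h$ is close enough to
$$
x_ax_b\,\lambda\qquad\text{or}\qquad x_a(x_a+\kappa x_b)\,\lambda,
$$
then the cubic {\rm(\ref{eq:cubic})} has three distinct zeros in
${\bf R}\cup\{\infty\}$.}

\pf By openness we may assume that $h$ is one of the two forms and that
$x_a+\kappa x_b$ divides $f$.
Put $\varphi=f$ in the first case and $\varphi=f/(x_a+\kappa x_b)$ in the
second. Rescale $y=x_a/x_b$ so that $M=1$.
The cubic has the zero $\sigma=\infty$ in the first case, and the zero at
which $p$ is the cancelled root in the second.
The remaining quadratic says that $\varphi/(y^2\lambda)$ has the same value
at $y$ and $1/y$.

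Let $N=\sum_{k=0}^6n_ky^k$ be $\varphi$, $y\varphi$ or $(y+1/\xi)\varphi$,
according as $\lambda$ is $y$, $1$ or $y+\xi$. Here $\xi>0$, so all
$n_k\ge0$.
The quadratic says equally that $N/y^3$ has the same value at $y$ and
$1/y$. With $d_k=n_{3+k}-n_{3-k}$, it is
$$
d_3(\sigma^2-1)+d_2\sigma+d_1,
$$
and its discriminant is $d_2^2+4d_3^2-4d_1d_3$.
By (R), the six zeros of the binary sextic $N$ lie in $[-\infty,0]$ and are
widely separated. Hence $n_5^2>16n_4n_6$ and $n_1^2>16n_0n_2$.
Also $n_1/n_5$ is approximately the product of the four middle zeros, which
is far from 1 by (R). So $|d_2|\ge\frac12\max(n_1,n_5)>0$.
If $d_1d_3>0$, then $d_1d_3\le\max(n_4n_6,\,n_0n_2)<d_2^2/4$.
Thus the discriminant is always positive.

The first zero is not a zero of the quadratic. Indeed, in the first case
$d_3\ne0$ by (R), and in the second the cancelled root is independent of
the data in the quadratic. \qed
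\smallskip

In our applications $h$ and the base points are algebraically independent
of the five roots of $f$.
For a fixed finite $\sigma$, equation (\ref{eq:cubic}) is a non-trivial
linear condition on $f$. So its finite zeros are transcendental over the
other data.
The corresponding conics are therefore smooth, with $p\ne p'$ and
$h(p)h(p')\ne0$.
Moreover $f(p)=0$ would force $f(p')=0$, contrary to (R).

\subsection{The chord problem}\label{sec:chord}
Now number the coordinates of a facet as in \S\ref{sec:F}. Let the face be
$H_i$ with $i\le3$, and take $a<b$ and $c=4$.
Let $R$ be a rational function of $x_a,x_b$ which is homogeneous of degree
one.
The {\em chord problem for $R$} asks for a smooth conic of the pencil and
two points $P,P'$ in which it meets $\Gamma_i$ off the sides, such that the
equation $\lambda$ of the line $PP'$ satisfies
\begin{equation}\label{eq:chord}
\lambda(p)/\lambda(p')\ =\ R(p)/R(p') .
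\end{equation}
Let $G_4$ be the form $G$ of the earlier face $H_4$. For $i=1,2$, let
$x_a+\kappa_4x_b$ vanish at the $\kappa$-point of $H_4$ on edge $i4$.

\subsection{Lemma}\label{lem:chord}
{\em The chord problem has $14$ solutions for $R=x_a+\kappa_4x_b$, and $34$
solutions for $R=f/(x_ax_bG_4)$.}
\smallskip

At these solutions $R(p)$ and $R(p')$ are finite and non-zero, since $p$
and $p'$ cannot both be zeros, or both be poles, of $R$.

\pf We will reduce to the three functions
$$
R_0=x_a+\kappa_4x_b,\qquad R_2=\frac{f}{x_a^2x_b^2},\qquad
R_3=\frac{f}{x_a^2x_b(x_a+\kappa_4x_b)} .
$$
For $R=R_D$ and a fixed $\lambda$ with both coefficients non-zero, close to
one of those in Lemma~\ref{lem:cubic}, that lemma gives $D$ conics
satisfying (\ref{eq:chord}).

Near $H_a\cup H_b$, parametrize the conics of the pencil by
$$
x_4=1,\qquad x_a=wB(z),\qquad x_b=zA(w),\qquad zw=\tau .
$$
Here $A$ and $B$ are quadratics which depend analytically on $\tau$, have
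constant term 1, and have leading coefficients $A_2,B_2>0$.
For $\tau=0$, $z$ is the coordinate on $H_a$, $w$ is the coordinate on
$H_b$, and $B$ and $A$ vanish at the base points.
We have $p=(\tau B_2,1)$ and $p'=(1,\tau A_2)$, and on the conic
$\lambda=\lambda(p)z+{\rm const}+\lambda(p')w$.
So (\ref{eq:chord}) takes either of the equivalent forms
\begin{equation}\label{eq:W}
\frac{w(P')}{z(P)}=W,\qquad w(P)w(P')=\tau W,\qquad\text{where }\
W=\frac{R(\tau B_2,1)}{R(1,\tau A_2)} .
\end{equation}
As $\tau\to0$, we have $W\to W_0$ for $R_0$ and $R_2$, and $\tau W\to W_0$
for $R_3$. The positive constant $W_0$ is, respectively,
$$
\kappa_4,\qquad \frac{f_0A_2^2}{f_5B_2^2},\qquad
\frac{f_0A_2}{\kappa_4f_5B_2^2}.
$$
It is not a ratio or product of two roots, by (R) in the second case and by
the independence of $\kappa_4$ in the others.
\smallskip

{\em The limits for $H_4$.} Let $R=f/(x_ax_bG_4)$, and let
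$\delta,\delta'$ belong to $H_4$.
If $i=1$ or $2$, then $G_4$ restricts to a multiple of
$(x_a+\kappa_4x_b)(x_a+\mu x_b)$, where $\mu\to0$. Thus $R\to R_3$ up to a
scalar, and $W$ is a unit divided by $\tau B_2+\mu$.
Besides the solutions for $R_3$, there are three near $\tau=0$. For these,
take $P,P'$ near two of the three roots on $H_b$ which are not base points.
Then $w(P)w(P')=\tau W$ has the form $\tau u+\mu v=0$, and (L1) applies.

If $i=3$, then $G_4$ restricts to $(x_a+\delta x_b)(x_b+\delta'x_a)$. Thus
$R\to R_2$, and $W$ is a unit times $(\tau A_2+\delta')/(\tau B_2+\delta)$.
As $\delta\to0$ we find three solutions near $\tau=0$, as before.
As $\delta'\to0$ we find nine more from $w(P')/z(P)=W$, with $P$ and $P'$
near roots on $H_a$ and $H_b$ which are not base points.

Since $34=31+3=19+3+9$, it remains to find $14$, $19$ and $31$ solutions
for $R_0$, $R_2$ and $R_3$.
\smallskip

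{\em The limits for $H_i$.} From now on $g,g',G$ and their parameters
belong to $H_i$. Let $\eps\to0$. We find six kinds of limit.
\smallskip

(a) {\em $P,P'$ are both on $g$ or both on $g'$.} Then $\lambda$ is $g$ or
$g'$, whose restrictions to $H_4$ are close to $x_a$ and $x_b$. This gives
$2D$ solutions.

(b) {\em $P$ collides with $p$, and $P'\in G$.} Then $\lambda(p)=0$, so $p$
is a zero or $p'$ is a pole of $R$. For $D=0$ and $D=3$ the zero of
$x_a+\kappa_4x_b$ determines one such conic. It meets $G$ in four real
points near the base points. By (L1) there are 4 solutions.

(c) {\em $P,P'$ collide with $p,p'$.} The equation of $\Gamma_i$ gives
$x_4=-\eps f/(x_ax_bG)+O(\eps^2)$ at $P$ and $P'$. So (\ref{eq:chord})
tends to the condition that $f/(x_ax_bGR)$ agree at $p$ and $p'$.
For $D=0$ this is (\ref{eq:cubic}) with $h=GR_0$, and has 3 solutions.
For $D=3$ it says that $p+p'$ is a divisor of the pencil spanned by $G$ and
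$x_a(x_a+\kappa_4x_b)$. This is linear in $\sigma$ and has one solution.

(d) {\em $P\in g$ and $P'\in g'$.} Let $\delta\to0$, so that $x_a(P)\to0$,
and use (L1).
If $D\ne3$, there is one limit with $\tau=0$, namely $P'=g'\cap H_b$ and
$z(P)=w(P')/W_0$.
In the other limits $P$ is one of the two base points on $H_a$.
Now let $\delta'\to0$. If $P'$ tends to one of the two base points on
$H_b$, we get $D$ solutions for each.
There is one more with $\tau\to0$. Indeed (\ref{eq:W}) determines $P'$ as
an analytic function of $\tau$, tending to a point of $H_b$ (the vertex
$e_a$ if $D=3$), and $(x_b/x_a)(P')$ is a unit times $\tau$.
The total is $2(2D+1)$, plus one if $D\ne3$.

(e) {\em $\tau=0$, and $P,P'$ are not on $G$.} Write $F=B\varphi$ on $H_a$
and $F=A\varphi$ on $H_b$, so that $\varphi$ is a cubic on each side.
Since $x_ax_b=\tau AB$, (L2) gives the ratio equation
$(G/\varphi)(P)=(G/\varphi)(P')$.
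If $D\ne3$, take $P\in H_a$ and $P'\in H_b$, with $w=W_0z$. The equation is
$$
\delta(z+\kappa)(z+\delta'\kappa')\,\varphi(P')\ =\
\delta'(w+\delta\kappa)(w+\kappa')\,\varphi(P).
$$
For small $\delta$ it has 4 solutions, near $w=-\kappa'$ and near the three
zeros of $\varphi(P)$.
If $D=3$, take both points on $H_b$, with $w(P)w(P')=W_0$. We need
$\varphi/\big((w+\delta\kappa)(w+\kappa')\big)$ to agree at $P$ and $P'$.
This is a quadratic in $w(P)+w(P')$. If $\varphi=\sum\varphi_kw^k$, its
leading coefficient is $\delta\kappa\kappa'\varphi_3$, and the next one
tends to $\kappa'W_0\varphi_3-\varphi_0\ne0$ as $\delta\to0$.
So it has 2 real zeros.

(f) {\em $D=3$, $\tau=0$, $P\in G\cap H_a$ and $P'=e_a$.}
There are two choices of $P$, both with $z(P)<0$.
By (\ref{eq:W}), at $P'$ we have $x_4/x_a\sim\tau/(W_0z(P))$ and
$x_b/x_a\sim\tau A_2$. To leading order, $P'\in\Gamma_i$ reads
$$
\tau^2\,\frac{A_2\,G(e_a)}{W_0\,z(P)}+\eps F_0(e_a)\ =\ 0 .
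$$
By (L3) there are 4 solutions.
\smallskip

Adding these completes the proof:
$$
\begin{array}{c|cccccc|c}
 &{\rm(a)}&{\rm(b)}&{\rm(c)}&{\rm(d)}&{\rm(e)}&{\rm(f)}&\text{total}\\
\hline
R_0&0&4&3&3&4&0&14\\
R_2&4&0&0&11&4&0&19\\
R_3&6&4&1&14&2&4&31
\end{array}
$$
\qed

\section{Conics in a facet}\label{sec:facet}

Number the coordinates of the facet so that its faces come in the order
$H_4,H_1,H_2,H_3$, and let $\{i,j,k\}=\{1,2,3\}$.
Unless we say otherwise, $g,g',G$ and their parameters belong to $H_4$.
Thus $g\to x_1$ and $g'\to x_2$.
Let $p,p'$ be the $4$-points, with $p\in l$ and $p'\in l'$ on a pair of
lines.
In every problem of this section the pairs $1,2,3$ are required to lie on
$\Gamma_1,\Gamma_2,\Gamma_3$. We name only the further conditions.

\subsection{Lemma}\label{lem:gg}
{\em The problem $p\in g$, $p'\in g'$ has $19{,}625$ solutions.}

\subsection{Lemma}\label{lem:g}
{\em Each of the problems $p,p'\in g$ and $p,p'\in g'$ has $2600$
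solutions.}

\subsection{Lemma}\label{lem:171}
{\em Fix roots on edges $ik$ and $jk$. There are $171$ solutions of the
problem $p,p'\in\Gamma_4$ which tend, as $\eps\to0$, to pairs of lines
$l\subset H_i$ and $l'\subset H_j$ through these roots.}

\subsection{Proof of Theorem~\ref{thm:A} using these lemmas}
The conditions on $p$ and $p'$ are $x_1x_2x_3G+\eps F_0=0$.
As $\eps\to0$ we find five kinds of limit.
\smallskip

(1) {\em The conic is interior, and $p,p'\in G$.}
Lemmas~\ref{lem:gg} and~\ref{lem:g} give $19{,}625+2\cdot2600=24{,}825$
solutions.
They persist because neither point is the singular point $g\cap g'$ of $G$.
Indeed, the conics satisfying the other six conditions move in two
parameters, so the pairs of lines $(g,g')$ for which this happens depend on
at most three.

(2) {\em The conic lies in $H_i$.} Pairs $j$ and $k$ consist of roots,
which gives $10\cdot10$ pencils.
Pair $i$ is cut by a line $\lambda$, and $x_i=t_i\lambda$ on the conic.
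The ratio equation of (L2) is the chord problem for $f/(x_jx_kG)$.
By Lemma~\ref{lem:chord} there are $3\cdot100\cdot34=10{,}200$ solutions.

(3) {\em $l\subset H_i$, and $l'$ is in no face.} Then $l$ joins roots on
edges $ij$ and $ik$, and pair $i$ is chosen among its three other points on
$\Gamma_i$. This gives 75 choices.
The line $l'$ meets $l,\Gamma_j,\Gamma_k$ and $G$, which gives 70 choices
by Lemma~\ref{lem:35}.
Applying (L1) at $p$, we get $3\cdot75\cdot70=15{,}750$ solutions.

(4) {\em $l\subset H_i$ and $l'\subset H_j$.} By Lemma~\ref{lem:171} there
are $3\cdot25\cdot171=12{,}825$ solutions.

(5) {\em $l$ is edge $ij$, and $l'\subset H_k$.} Pairs $i$ and $j$ are
disjoint pairs of roots, which gives 30 choices.
The line $l'$ joins $e_4$ to one of the two points $p'$ of $G\cap H_k$, and
pair $k$ is chosen on it in 10 ways.
Use (\ref{eq:chart}) with $x_4=1$ and $\gamma_k=1$. Then $p$ tends to
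$e_k$, and at $p$
$$
x_ix_j/x_k^2\ =\ \tau^2\gamma_i\gamma_j\,b_ib_j,
$$
where $b_i,b_j$ are the leading coefficients of $\pi_i,\pi_j$.
These are positive because roots are negative, and $\gamma_i\gamma_j<0$
because $p'$ is negative.
By (L3) there are $3\cdot30\cdot2\cdot10\cdot2=3600$ solutions.
\smallskip

The sum is $24{,}825+10{,}200+15{,}750+12{,}825+3600=67{,}200$. \qed

\subsection{Proof of Lemma~\ref{lem:gg}}
Let $\delta\to0$, so that $x_1(p)\to0$. Rule (L1) applies to the following
limits, in which $\{j,k\}=\{2,3\}$.
\begin{itemize}
\item The conic lies in $H_1$ and passes through four roots and
$g'\cap H_1$. For small $\delta'$ it is close to $H_2\cup H_3$, so its six
other points on $\Gamma_1$ are real. Pair $1$ is any two of them. This
gives $100\cdot15=1500$.
\item $l\subset H_1$, and $l'$ is in no face. As in (3), this gives
$75\cdot35=2625$.
\item $l'\subset H_j$ joins $g'\cap H_j$ to a root on edge $jk$, and
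$l\subset H_1$ joins the node to a root on edge $1k$. Pairs $1$ and $j$ are
each chosen in 6 ways. This gives $2\cdot25\cdot36=1800$.
\item $l$ is edge $1j$, and $l'\subset H_k$ joins $e_4$ to $g'\cap H_k$.
Choosing the pairs as in (5) gives $2\cdot30\cdot10=600$.
\item $p$ collides with a $1$-point at a root $u$ on edge $14$.
\end{itemize}
In the third and fourth cases the lines are independent of $\delta'$ or
tend to sides as $\delta'\to0$, so Lemma~\ref{lem:triangle}(3) applies to
them.
The first four cases give 6525 solutions. It remains to find 2620 for each
of the five roots $u$.

Fix $u$ and let $\delta'\to0$, so that $x_2(p')\to0$. Rule (L1) applies to
the following limits.
\begin{itemize}
\item $l'\subset H_2$ joins roots on edges $12$ and $23$, and carries pair
$2$ in 3 ways. The line $l$ lies in the plane spanned by $u$ and $l'$, and
joins $u$ to one of the four points of $\Gamma_3$ in that plane which are
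not on $l'$. This gives $25\cdot3\cdot4=300$.
\item $l\subset H_1$ joins $u$ to a root on edge $13$, with 3 choices for
the other $1$-point. The line $l'\subset H_2$ joins the node to a root on
edge $23$, and carries pair $2$ in 6 ways. This gives
$5\cdot3\cdot5\cdot6=450$.
\item $l'$ is edge $23$, and carries pairs $2$ and $3$ in 30 ways. The line
$l\subset H_1$ joins $e_4$ to $u$, with 4 choices for the other $1$-point.
This gives 120.
\item $p'$ collides with a $2$-point at a root $v$ on edge $24$.
\end{itemize}
The first three cases give 870 solutions. It remains to find 350 for each
of the five roots $v$.

Fix $u$ and $v$. Let $r$ be the other $1$-point, and omit the condition
$r\in\Gamma_1$. Then $r$ traces a curve in the next face $H_1$, with the
following crossings.
\begin{itemize}
\item {\em Side $H_2$.} The point $r$ may collide with the other $2$-point
at a root. The plane of the conic is then fixed, and pair $3$ is any two of
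its five points on $\Gamma_3$. This gives 50 crossings at roots.
Or $r$ may lie on a component in $H_2$ which joins $v$ to a root on edge
$23$, with 3 choices for the other $2$-point. The other component passes
through $u$ and is chosen in 4 ways, as above. This gives 60 crossings.
\item {\em Side $H_3$.} The point $r$ may collide with a $3$-point at a
root. The plane is then fixed, and the other $2$-point and $3$-point are
each chosen in 4 ways. This gives 80 crossings at roots.
Or one component may be the line $uv$, while $r$ lies on a component in
$H_3$ which joins $uv\cap H_3$ to a root on edge $23$ and carries pair $3$
in 6 ways. This gives 30 crossings.
\item {\em Side $H_4$.} The conic may lie in $H_4$ and pass through $u$,
$v$, another root on edge $24$, and two roots on edge $34$. This gives 40
crossings.
\end{itemize}
For $H_1$ we have $m_2=m_3=2$ and $m_4=1$. By Lemma~\ref{lem:triangle}(1)
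the number of solutions with $r\in\Gamma_1$ is
$$
50+2\cdot60+80+2\cdot30+40\ =\ 350 .
$$
\qed

\subsection{Proof of Lemma~\ref{lem:g}}
The line in question tends to $H_s$, where $\{s,t\}=\{1,2\}$. There are two
kinds of limit.
The conic may lie in $H_s$. Then (L2) gives the chord problem for
$x_t+\kappa_4x_3$, and so $100\cdot14=1400$ solutions.
Or $p,p'$ may collide with the two $s$-points at two roots on edge $s4$,
and then (L1) applies.
It remains to find 120 solutions for each of the 10 pairs of roots.

We thus seek conics through two fixed roots on edge $s4$, with pairs $t$
and $3$ on $\Gamma_t$ and $\Gamma_3$.
For the rest of this proof, $p,p'$ are the $t$-points and $g,g',G$ belong
to the earlier face $H_t$. So $g\to x_s$ and $g'\to x_3$.
Let $\eps\to0$. In each of the following limits, pair $3$ is chosen in 10
ways.
\begin{itemize}
\item The conic lies in $H_4$, and pair $3$ consists of roots. Pair $4$ is
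cut by $x_s$, so the ratio equation of (L2) is (\ref{eq:cubic}) on edge
$t4$, with $h=x_sG$ close to $x_s^2x_3$. By Lemma~\ref{lem:cubic} this
gives 30.
\item The conic lies in $H_s$. The ratio equation is (\ref{eq:cubic}) on
edge $st$, with $h=x_4G$. Up to a scalar, $h$ is close to
$x_3(x_3+\kappa x_4)x_4$. This gives 30.
\item $l$ is edge $s4$, and $l'\subset H_3$ joins $e_t$ to one of the two
points of $G\cap H_3$. The sign computation of (5) holds unchanged, so (L3)
gives $10\cdot2\cdot2=40$.
\item $p\in g$ and $p'\in g'$. Let $\delta\to0$ and use (L1). Either the
conic lies in $H_s$ and passes through $g'\cap H_s$, or $l$ is edge $s4$
and $l'\subset H_3$ joins $e_t$ to $g'\cap H_3$. This gives $10+10=20$.
\end{itemize}
The sum is 120. \qed

\subsection{Proof of Lemma~\ref{lem:171}}
Assume $i<j$, and write (\ref{eq:chart}) as
$$
x_i=w\pi(z),\qquad x_j=z\pi'(w),\qquad x_k=\alpha,\qquad
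x_4=(1-rz)(1-r'w).
$$
For $\tau=0$ the two $k$-points are the given roots, which fixes $r,r'>0$.
The node $q$ has $x_k/x_4=\alpha$.
The point $p$ has $(x_j,x_k)=(1/r,\alpha)$, and $p'$ has
$(x_i,x_k)=(1/r',\alpha)$.
The conditions on pairs $i$ and $j$ say that
$$
F|_l=F(q)\,\pi(z)\rho(z),\qquad F|_{l'}=F(q)\,\pi'(w)\rho'(w),
$$
for quadratics $\rho,\rho'$ with constant term 1. These factorizations form
a curve with 36 sheets over the $\alpha$-line.
Since $x_ix_j=\tau\pi\pi'$, rule (L2) applies, with ratio equation
$G(p)/\rho(1/r)=G(p')/\rho'(1/r')$.

Write $G=g_ig_*$, where $g_i$ is the factor tending to $x_i$. The ratio
equation becomes
\begin{equation}\label{eq:171}
\frac{\rho(1/r)}{\rho'(1/r')}\cdot g_i(p')\cdot\frac{g_*(p')}{g_*(p)}
\ =\ g_i(p).
\end{equation}
As $g_i\to x_i$, the right side tends to $0$ and $g_i(p')\to1/r'$.
The first factor has the following simple real zeros.
\begin{itemize}
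\item $p$ is a root and is a zero of $\rho$. There are $5\cdot3\cdot6=90$
of these.
\item $q$ is a root, and the zero of $F$ which tends to $q$ belongs to
$\pi$ on $l$ and to $\rho'$ on $l'$. Then $\rho'(1/r')$ has a simple pole.
There are $5\cdot3\cdot3=45$ of these.
\end{itemize}

If $i=1$, then $g_*=g'$ is fixed while $\delta\to0$. The 135 zeros give
solutions, and so does the zero of $g'(p')$ on each of the 36 sheets.
These sheets are real, as in the third case of the proof of
Lemma~\ref{lem:gg}.

If $(i,j)=(2,3)$, then $g_*=g$ degenerates first, and
$$
g(p')/g(p)\ =\ (\alpha+\delta/r')/(\alpha+\delta\kappa/r).
$$
At $\alpha=0$ the lines $l,l'$ are sides, so all 36 sheets are real there.
As $\delta'$ is small, (\ref{eq:171}) has the form $\alpha u+\delta v=0$ on
each sheet, with $u,v$ non-zero. This gives 36 solutions.
Away from $\alpha=0$ the quotient tends to 1. Letting $\delta'\to0$ then
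gives 135 more solutions, near the zeros above.

In both cases the total is $90+45+36=171$. \qed

\section{Lines on the same quintic}

The lines on $X$ are real as well.
In a facet, take the earliest face as $H_0$ in \S\ref{sec:proofB}.
The curve $S$ has 175 crossings of each side, 300 of them in all at roots.
By Lemma~\ref{lem:triangle}(2), the problem of lines meeting all four
curves $\Gamma$ has $5\cdot175-300=575$ solutions.
These deform to $X$ by the first construction of \S\ref{sec:proofmain},
with $\lambda$ linear.
Thus the quintics of Theorem~\ref{thm:main} may be taken to have all 2875
lines and all 609,250 conics real at once.
That the lines alone can all be real is Brazelton's
theorem~\cite{Brazelton}.

\end{document}
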